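\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\dot{\mathfrak{g}}}
\newcommand{\Ub}{U_q(\mathfrak{b})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Psib}{\boldsymbol{\Psi}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Baxter's relations and Baxter polynomiality]
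{A short proof of Baxter's relations and Baxter polynomiality
for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
E. Frenkel and D. Hernandez proved that the spectra of the twisted
transfer-matrices of an untwisted quantum affine algebra are obtained
from $q$-characters by substituting ratios of Baxter polynomials, as
conjectured by Frenkel and Reshetikhin. We give a short proof of this
theorem in full generality. It includes the two results on which the
theorem rests: the generalized Baxter relations, and the polynomiality,
with exact degree, of the prefundamental transfer-matrices. We replace
the grading of the prefundamental representations used in earlier
proofs by a filtration, which these representations inherit from a
Verma module over the whole quantum loop algebra. The properties of
this filtration follow directly from two of Drinfeld's relations. The
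argument is the same in all types.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To solve the six-vertex model, one has to compute the spectrum of its
transfer-matrix, an operator on $(\C^2)^{\otimes N}$ depending on a
spectral parameter $z$. R. Baxter \cite{Ba} found that each eigenvalue
is encoded by one polynomial $Q(z)$. It equals
\begin{equation}\label{TQ}
A(z)\frac{Q(zq^{2})}{Q(z)}+D(z)\frac{Q(zq^{-2})}{Q(z)},
\end{equation}
with explicit functions $A(z)$ and $D(z)$.

This model belongs to a large family. Let $U_q(\g)$ be an untwisted
quantum affine algebra, and let $V$, $W$ be finite-dimensional
representations. The trace over $V$ of the universal $R$-matrix,
twisted by parameters $u=(u_i)$, is an operator $t_V(z,u)$ on $W$.
E. Frenkel and N. Reshetikhin \cite{FR} conjectured that its
eigenvalues are obtained from the $q$-character $\chi_q(V)$, a Laurent
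polynomial in variables $Y_{i,a}$, by substituting for each variable
an explicit function times a ratio of polynomials.

The conjecture was proved, for twisted traces, by E. Frenkel and
D. Hernandez \cite{FH}. They used the positive prefundamental
representations $L^+_{i,a}$ and $R^+_{i,a}$ of the Borel subalgebra
$\Ub$. These were introduced by D. Hernandez and M. Jimbo \cite{HJ},
following the work of V. Bazhanov, S. Lukyanov and A. Zamolodchikov
\cite{BLZ} on $\widehat{sl}_2$. The main results of \cite{FH} are the
following. Here $W$ is any tensor product of simple finite-dimensional
representations, $\omega$ is its highest weight, and $\hgt_i$ denotes
the coefficient of the simple root $\alpha_i$.

\smallskip

(A) \emph{Baxter's relations} \cite[Theorem 4.8]{FH}. The substitution
$Y_{i,a}\mapsto[\omega_i][R^+_{i,aq_i^{-1}}]/[R^+_{i,aq_i}]$ turns
$\chi_q(V)$ into the class $[V]$ in the Grothendieck ring. The same
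holds with $L^+$ in place of $R^+$.

(B) \emph{Baxter polynomiality} \cite[Theorem 5.9]{FH}. On the weight
space $W_\lambda$, the transfer-matrix of $R^+_{i,a}$ is an explicit
scalar series times a polynomial in $z$ of degree
$\hgt_i(\omega-\lambda)$.

(C) \emph{The spectra} \cite[Theorem 5.11]{FH}. The eigenvalues of
$t_V(z,u)$ on $W$ have the conjectured form.

\smallskip

In this paper we give a short proof of all three statements (Theorems
\ref{relations}, \ref{pol} and \ref{spectra}).

In \cite{FH}, statement (A) is deduced from properties of the
$q$-characters of Kirillov--Reshetikhin modules. Statement (B) needs
two further ingredients. One is a grading of $R^+_{i,a}$, which is
constructed from a tensor product with a fundamental representation
and from coproduct formulas for root vectors. The other is a
type-by-type reduction to representations $W$ with one-dimensional
$\ell$-weight spaces, with a separate argument for $E_8$. Its purpose
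is to control a series $T_i(z)$ of Cartan elements.

It is now known that the second ingredient can be replaced by a
commutation relation for $T_i(z)$ (see \cite{H,Z}, and compare
\cite{FJMM}). We use this simplification in Lemma \ref{Tpol}. The
grading, however, remains part of the proofs of (B) known to us.
B. Feigin, M. Jimbo, T. Miwa and E. Mukhin \cite{FJMM} construct such a
grading, and prove polynomiality, within their theory of modules of
finite type, which uses the Drinfeld coproduct. The more general
polynomiality theorems of H. Zhang \cite{Z} take the prefundamental
case from \cite{FH,FJMM}. A. Negu\c{t} \cite{N} obtains the grading,
and the $q$-character formula behind (A), from a shuffle algebra
description of $\Ub$ and of its simple modules. His work is the
closest to ours: he grades by the loop degree of the creation
operators, and our Theorem \ref{filtration} is a filtered version of
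his estimates and of those of \cite[Theorem 6.1]{FH}.

\medskip

Our proof comes from two observations.

First, a filtration is enough. Both (A) and (B) reduce to showing that
certain operators on a weight space are nilpotent, and for this it
suffices that they strictly raise a finite filtration.

Second, a filtration passes to every subquotient, whereas a grading
passes only to the quotient by a submodule known to be homogeneous. We
can therefore work in a much larger module where everything is
explicit. We take the Verma module over the \emph{whole} algebra
$U_q(\g)$ on whose generator the Cartan currents act by
$$
\phi_j^+(z)\mapsto(1-z)^{\delta_{i,j}},\qquad \phi_j^-(z)\mapsto 1 .
$$
Its weight spaces are infinite-dimensional, but it is graded by the
loop degree, and the Drinfeld generators fail to be homogeneous only
because of the factor $1-z$. As a $\Ub$-module it has $R^+_{i,1}$ as a
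subquotient. We never have to describe the relations in $R^+_{i,1}$.

\medskip

Two remarks on the scope of the paper are in order.

(1) We keep the overall strategy of \cite{FH}: we estimate the factors
of the universal $R$-matrix one at a time, and we deduce (C) from (A)
and (B). But no result of \cite{FH} is used. Everything we take from
the literature is stated in Section \ref{background}. It consists of
the structure theory of $U_q(\g)$ and of its $R$-matrix, and of
generalities on highest weight modules and $q$-characters.

(2) We do not assume that $L^+_{i,a}$ and $R^+_{i,a}$ have
finite-dimensional weight spaces. This was proved in \cite{HJ} with
limits of Kirillov--Reshetikhin modules, and here it comes out of the
filtration. On the other hand, we do not recover the grading itself,
nor the simplicity of tensor products of prefundamental
representations \cite[Theorem 4.11]{FH}. Neither is needed for (A),
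(B) or (C).

\medskip

Section \ref{background} contains the background. The filtration is
constructed in Section \ref{secfilt}, and Baxter's relations are
derived from it in Section \ref{secbaxter}. In Section \ref{sectr} we
state the polynomiality theorem and deduce the description of the
spectra. The polynomiality theorem is proved in Section \ref{secproof}.

\section{The quantum loop algebra and its Borel subalgebra}
\label{background}

This section fixes the notation, which follows \cite{HJ,FH,FJMM}, and
lists the known facts that we use.

\subsection{Drinfeld generators}

Let $\gb$ be a simple Lie algebra and $\g$ its untwisted affinization.
Let $\alpha_j$, $\alpha_j^\vee$, $\omega_j$ ($j\in I$) be the simple
roots, simple coroots and fundamental weights of $\gb$. Let $\theta$
be the highest root, $P$ the weight lattice, and
$Q^+=\sum_j\Z_{\geq0}\alpha_j$. We write
$\beta=\sum_j\hgt_j(\beta)\alpha_j$. The invariant form is normalized
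so that the $d_j=(\alpha_j,\alpha_j)/2$ are coprime positive integers.
We fix $q\in\C^\times$, not a root of unity, together with a logarithm
of $q$, and we put $q_j=q^{d_j}$ and $[m]_q=(q^m-q^{-m})/(q-q^{-1})$.

The quantum loop algebra $U=U_q(\g)$ has Chevalley generators
$e_j,f_j,k_j^{\pm1}$ ($j\in I\cup\{0\}$). We set
$k_\beta=\prod_{j\in I}k_j^{\hgt_j(\beta)}$, so that
$k_0=k_\theta^{-1}$. The coproduct is
$$
\Delta(e_j)=e_j\otimes1+k_j\otimes e_j,\qquad
\Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j,\qquad
\Delta(k_j)=k_j\otimes k_j .
$$
By \cite{Dr,Be1}, $U$ is also generated by elements $x^\pm_{j,m}$,
$h_{j,r}$, $k_j^{\pm1}$ ($j\in I$, $m,r\in\Z$, $r\neq0$). Put
$H_{j,r}=(q_j-q_j^{-1})h_{j,r}$ and
$$
\phi_j^\pm(z)=\sum_{m\in\Z}\phi^\pm_{j,m}z^m
=k_j^{\pm1}\exp\Big(\pm\sum_{r>0}H_{j,\pm r}z^{\pm r}\Big).
$$
The $k_j$ and $H_{j,r}$ commute with each other,
$k_jx^\pm_{l,m}k_j^{-1}=q^{\pm(\alpha_j,\alpha_l)}x^\pm_{l,m}$, and
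\begin{align}
[H_{j,r},x^\pm_{l,m}]&=
\pm\frac{q^{r(\alpha_j,\alpha_l)}-q^{-r(\alpha_j,\alpha_l)}}{r}\,
x^\pm_{l,m+r},\label{hx}\\
[x^+_{j,m},x^-_{l,m'}]&=
\delta_{j,l}\,\frac{\phi^+_{j,m+m'}-\phi^-_{j,m+m'}}{q_j-q_j^{-1}}.
\label{xx}
\end{align}

The algebra $U$ is graded by \emph{weight} and by \emph{degree}. The
elements $x^\pm_{j,m}$, $H_{j,r}$, $k_j$ have weight and degree
$(\pm\alpha_j,m)$, $(0,r)$, $(0,0)$ respectively. We have
$e_j=x^+_{j,0}$ for $j\in I$, while $e_0$ has weight $-\theta$ and
degree $1$. A subscript $\beta$ denotes the component of weight
$\beta$, and a subscript $\beta,m$ the component of weight $\beta$ and
degree $m$. The Hopf algebra automorphism $\tau_a$ multiplies elements
of degree $m$ by $a^m$.

Let $U^\pm$ be the subalgebra generated by the $x^\pm_{j,m}$, and
$U^0$ the subalgebra generated by the $k_j^{\pm1}$ and $H_{j,r}$. The
Borel subalgebra $\Ub$ is the Hopf subalgebra generated by the
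$e_j,k_j^{\pm1}$ ($j\in I\cup\{0\}$). It lies in non-negative degrees.
Let $\Ub^\pm$ and $\Ub^0$ be its intersections with $U^\pm$ and $U^0$.
By the PBW theorem \cite{Be1,Be2} (see also \cite[Section 2]{HJ}), the
$k_j$ and $H_{j,r}$ ($j\in I$) are algebraically independent,
$\Ub^0=\C[k_j^{\pm1},H_{j,r}]_{j\in I,r>0}$, and multiplication gives
linear isomorphisms
\begin{equation}\label{triang}
U\simeq U^\pm\otimes U^0\otimes U^\mp,\qquad
\Ub\simeq\Ub^\pm\otimes\Ub^0\otimes\Ub^\mp .
\end{equation}
By \cite{Da}, we have
\begin{equation}\label{coprod}
\Delta(H_{j,r})\in H_{j,r}\otimes1+1\otimes H_{j,r}
+\sum_{\gamma\in Q^+\setminus\{0\}}U_{-\gamma}\otimes U_\gamma .
\end{equation}

\subsection{The universal $R$-matrix}

Let $\tilde B(q)$ be the inverse of the matrix
$([(\alpha_j,\alpha_l)]_q)_{j,l\in I}$. For $j\in I$ and $r>0$ put
$$
p_{j,r}=\frac{r}{q^r-q^{-r}}\sum_{l\in I}\tilde B_{j,l}(q^r)H_{l,-r}.
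$$
Relation \eqref{hx} gives
\begin{equation}\label{px}
[p_{j,r},x^-_{l,m}]=-\delta_{j,l}\,x^-_{l,m-r}.
\end{equation}

The universal $R$-matrix $\cR$ lies in a completion of $\Ub\otimes U$
and satisfies
\begin{equation}\label{quasi}
(\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad
(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{equation}
By \cite{Da} (see \cite[Section 2]{FJMM} for the present conventions),
it factorizes as
\begin{equation}\label{fact}
\cR=\cR^+\cR^0\cR^-\cR^\infty,\qquad
\cR^0=\exp\Big(-\sum_{j\in I,\,r>0}H_{j,r}\otimes p_{j,r}\Big).
\end{equation}
Here $\cR^\infty$ acts by $q^{-(\beta,\lambda)}$ on a tensor product of
vectors of weights $\beta$ and $\lambda$. The factors $\cR^\pm$ are
ordered products of $q$-exponentials of root vectors. We need only
their shape: $\cR^\pm=1+\sum\cR^\pm_{\gamma,m}$, summed over
$\gamma\in Q^+\setminus\{0\}$ and $m\geq0$, where
\begin{equation}\label{shape}
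\cR^+_{\gamma,m}\in\Ub^+_{\gamma,m}\otimes U_{-\gamma},\qquad
\cR^-_{\gamma,m}\in k_\gamma^{-1}\Ub^-_{-\gamma,m}\otimes U_{\gamma}.
\end{equation}

\subsection{The categories $\cO$ and $\cO^*$}

All our modules are direct sums of weight spaces $V_\lambda$
($\lambda\in P$), with $k_j$ acting on $V_\lambda$ by
$q^{(\alpha_j,\lambda)}$. Such a $\Ub$-module belongs to $\cO$
(resp. $\cO^*$) if its weight spaces are finite-dimensional and its
weights lie in finitely many sets $\mu-Q^+$ (resp. $\mu+Q^+$).

An \emph{$\ell$-weight} is a tuple $\Psib=(\Psi_j(z))_{j\in I}$ of
power series whose constant term is of the form
$\overline\lambda=(q^{(\alpha_j,\lambda)})_{j\in I}$ with
$\lambda\in P$. A non-zero vector is a highest (resp. lowest)
$\ell$-weight vector of $\ell$-weight $\Psib$ if each $\phi_j^+(z)$
acts on it by $\Psi_j(z)$, and the elements of non-zero weight in
$\Ub^+$ (resp. $\Ub^-$) annihilate it. By \eqref{triang}, there is a
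unique simple $\Ub$-module $L(\Psib)$ (resp. $L'(\Psib)$) containing
such a vector, and every simple object of $\cO$ (resp. $\cO^*$) is of
this form. The module $[\lambda]=L(\overline\lambda)$ is
one-dimensional, and all the $e_j$ act on it by zero.

\begin{defi}[\cite{HJ}]
For $i\in I$ and $a\in\C^\times$ let
$\Psib_{i,a}=((1-az)^{\delta_{i,j}})_{j\in I}$. The \emph{positive
prefundamental representations} are $L^+_{i,a}=L(\Psib_{i,a})$ and
$R^+_{i,a}=L'(\Psib_{i,a})$.
\end{defi}

They are the pullbacks of $L^+_{i,1}$ and $R^+_{i,1}$ by $\tau_a$.

For $V$ in $\cO$ or $\cO^*$, let $V_{\Psib}$ be the joint generalized
eigenspace of the $\phi^+_j(z)$ with eigenvalues $\Psi_j(z)$. The
$q$-character and the character of $V$ are the formal sums
$$
\chi_q(V)=\sum_{\Psib}\dim(V_{\Psib})\,\Psib,\qquad
\chi(V)=\sum_\lambda\dim(V_\lambda)\,\overline\lambda .
$$
Such sums are multiplied using the componentwise product of
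$\ell$-weights.

For every $\lambda$, a module $V$ in $\cO$ (resp. $\cO^*$) has a finite
chain of submodules in which each quotient is simple or has no weight
in $\lambda+Q^+$ (resp. $\lambda-Q^+$). This defines the multiplicities
$[V:L]$ of the simple modules, and the class of $V$ in the Grothendieck
ring is $[V]=\sum_L[V:L][L]$; see \cite[Section 9.6]{K} and
\cite[Section 3]{FJMM}. The next lemma is standard \cite{FR,HJ}.

\begin{lem}\label{groth}
Let $V,V'$ be both in $\cO$ or both in $\cO^*$. Then
$\chi_q(V\otimes V')=\chi_q(V)\chi_q(V')$. If $\chi_q(V)=\chi_q(V')$,
then $[V]=[V']$, and $\Tr_{V_\lambda}(x)=\Tr_{V'_\lambda}(x)$ for all
$\lambda$ and all $x\in\Ub$ of weight zero.
\end{lem}

\begin{proof}
By \eqref{coprod}, $\phi^+_j(z)$ is block triangular on $V\otimes V'$,
with diagonal part $\phi_j^+(z)\otimes\phi_j^+(z)$. This gives the
first claim. The chains above give $\chi_q(V)=\sum_L[V:L]\chi_q(L)$
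and $\Tr_{V_\lambda}(x)=\sum_L[V:L]\Tr_{L_\lambda}(x)$. The
$q$-character of $L(\Psib)$ (resp. $L'(\Psib)$) is $\Psib$ plus terms
of lower (resp. higher) weight. Hence $\chi_q(V)$ determines the
$[V:L]$.
\end{proof}

\subsection{Finite-dimensional representations}\label{fd}

A finite-dimensional $U$-module $V$ (always of type $1$) belongs to
both $\cO$ and $\cO^*$. By \cite{FR}, $\chi_q(V)$ is a sum of Laurent
monomials in the $\ell$-weights
\begin{equation}\label{Y}
Y_{i,a}=\overline{\omega_i}\;\Psib_{i,aq_i^{-1}}\,\Psib_{i,aq_i}^{-1}.
\end{equation}
A simple finite-dimensional $U$-module has the form $U^-w$, where $w$
is a highest weight vector. The series $\phi^\pm_j(z)$ act on $w$ by
the expansions in $z^{\pm1}$ of the $j$th component of a product of
$Y_{i,a}$'s, called the highest monomial \cite{CP}.

\section{A filtration of positive prefundamental representations}
\label{secfilt}

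This section contains the main step of the paper. We fix $i\in I$ and
put
$$
\Hb_{j,r}=H_{j,r}+\frac{\delta_{i,j}}{r},\qquad
\Hb_{j,-r}=H_{j,-r}\qquad(j\in I,\ r>0),
$$
so that
\begin{equation}\label{phibar}
\phi_j^+(z)=(1-z)^{\delta_{i,j}}\,k_j
\exp\Big(\sum_{r>0}\Hb_{j,r}z^r\Big),\qquad
\phi_j^-(z)=k_j^{-1}\exp\Big(-\sum_{r>0}\Hb_{j,-r}z^{-r}\Big).
\end{equation}

\subsection{The filtration}

\begin{thm}\label{filtration}
The module $V=R^+_{i,1}$ has finite-dimensional weight spaces. It has a
decreasing filtration $(F^d)_{d\in\Z}$ by subspaces spanned by weight
vectors, such that:
\begin{enumerate}
\item $F^0=V$, and $F^d\cap V_\beta=0$ for $d>|\hgt_i(\beta)|$;
\item $\Hb_{j,r}F^d\subset F^{d+r}$ for $j\in I$ and $r>0$;
\item $xF^d\subset F^{d+m}$ for $x\in\Ub^+$ of degree $m$;
\item $xF^d\subset F^{d+m-|\hgt_i(\gamma)|}$ for $x\in\Ub^-$ of weight
$\gamma$ and degree $m$.
\end{enumerate}
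The same holds for $V=L^+_{i,1}$, with $\Ub^+$ and $\Ub^-$ exchanged.
\end{thm}

In particular, $R^+_{i,a}$ is in $\cO^*$ and $L^+_{i,a}$ is in $\cO$.

\subsection{A Verma module over the whole algebra}

Let $M$ be the $U$-module generated by a vector $\xi$ with the
relations
$$
x^-_{j,m}\xi=0,\qquad k_j\xi=\xi,\qquad\Hb_{j,r}\xi=0
\qquad(j\in I,\ m\in\Z,\ r\neq0).
$$
By \eqref{triang}, the map $x\mapsto x\xi$ is a bijection from $U^+$ to
$M$. So the weights of $M$ lie in $Q^+$, and $M_0=\C\xi$. We use this
bijection to transport the degree from $U^+$ to the vector space $M$.
Let $M^{\geq d}$ be the sum of the components of degree at least $d$.

\begin{lem}\label{verma}
As operators on $M$, the elements of $U^+$ of degree $m$ are
homogeneous of degree $m$, and $\Hb_{j,r}$ is homogeneous of degree
$r$. For $\gamma\in Q^+$ and $x\in U^-_{-\gamma,m}$ we have
$$
xM^{\geq d}\subset M^{\geq d+m-\hgt_i(\gamma)}.
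$$
\end{lem}

\begin{proof}
The claim about $U^+$ holds by definition. If $y\in U^+$ has degree
$d$, then $\Hb_{j,r}y\xi=[H_{j,r},y]\xi$, and by \eqref{hx} the
commutator is an element of $U^+$ of degree $d+r$. This proves the
claim about $\Hb_{j,r}$.

Now \eqref{phibar} shows that $\phi^-_{j,m}$ is homogeneous of degree
$m$ on $M$, and that $\phi^+_{j,m}$ is a sum of homogeneous operators
of degrees $m$ and $m-\delta_{i,j}$. By \eqref{xx},
$$
x^-_{j,m}\,x^+_{j_1,m_1}\cdots x^+_{j_n,m_n}\xi
=\sum_{s:\,j_s=j}x^+_{j_1,m_1}\cdots
\frac{\phi^-_{j,m+m_s}-\phi^+_{j,m+m_s}}{q_j-q_j^{-1}}
\cdots x^+_{j_n,m_n}\xi ,
$$
where the fraction replaces the $s$th factor. Therefore
$x^-_{j,m}M^{\geq d}\subset M^{\geq d+m-\delta_{i,j}}$. The last claim
follows, because a product of generators $x^-_{j,m}$ of total weight
$-\gamma$ has exactly $\hgt_i(\gamma)$ factors with $j=i$.
\end{proof}

\subsection{Proof of Theorem \ref{filtration}}

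Let $M'=\Ub\xi$. By \eqref{triang}, $M'=\Ub^+\xi$. So $M'$ is the
direct sum of the spaces $\Ub^+_{\beta,d}\,\xi$ with $\beta\in Q^+$ and
$d\geq0$. Each of these spaces is finite-dimensional. Indeed, the
$k_j$ fix $\xi$, and only finitely many words in the $e_j$ have weight
$\beta$ and degree $d$: such a word has $d$ letters $e_0$, and
$\hgt_j(\beta+d\theta)$ letters $e_j$ for $j\in I$.

A $\Ub$-submodule of $M'$ is proper if and only if its component of
weight zero vanishes. So $M'$ has a largest proper submodule $M''$. By
\eqref{phibar}, $\xi$ is a lowest $\ell$-weight vector of $\ell$-weight
$\Psib_{i,1}$. Hence $M'/M''=R^+_{i,1}=V$. Define
$$
F^d=\text{the image of }M'\cap M^{\geq d}\text{ in }V .
$$
Then $F^0=V$, and (2), (3), (4) follow at once from Lemma \ref{verma}.

Let $y\in M'\cap M^{\geq d}$ have weight $\beta$, with
$d>\hgt_i(\beta)$. The submodule generated by $y$ is
$\Ub^+\Ub^0\Ub^-y$. As the weights of $M$ lie in $Q^+$, its component
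of weight zero is $\Ub^0\,\Ub^-_{-\beta}\,y$. Since $\Ub$ lies in
non-negative degrees, Lemma \ref{verma} gives
$$
\Ub^-_{-\beta}\,y\subset\C\xi\cap M^{\geq1}=0 .
$$
Thus $y\in M''$, which proves (1). It follows that $V_\beta$ is spanned
by the images of the spaces $\Ub^+_{\beta,d}\,\xi$ with
$0\leq d\leq\hgt_i(\beta)$. So $V_\beta$ is finite-dimensional.

For $L^+_{i,1}$, impose $x^+_{j,m}\xi=0$ instead of $x^-_{j,m}\xi=0$ in
the definition of $M$. Exchanging $x^+$ and $x^-$ changes \eqref{hx}
and \eqref{xx} only by a sign, and \eqref{triang} holds in both orders.
So Lemma \ref{verma} and the argument above apply, with $U^+$ and
$U^-$ exchanged and with $Q^+$ replaced by $-Q^+$. \qed

\section{Baxter's relations}\label{secbaxter}

In this section we deduce statement (A) from parts (1) and (2) of
Theorem \ref{filtration}. The first step is the $q$-character formula
of \cite[Theorem 4.1]{FH}.

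\begin{prop}\label{qchar}
For $i\in I$ and $a\in\C^\times$ we have
$$
\chi_q(L^+_{i,a})=\Psib_{i,a}\,\chi(L^+_{i,1}),\qquad
\chi_q(R^+_{i,a})=\Psib_{i,a}\,\chi(R^+_{i,1}).
$$
\end{prop}

\begin{proof}
Using $\tau_a$, we may assume that $a=1$. By Theorem
\ref{filtration}\,(1),(2), each $\Hb_{j,r}$ with $r>0$ is nilpotent on
each weight space. By \eqref{phibar}, the only $\ell$-weight in the
space of weight $\beta$ is then $\Psib_{i,1}\overline\beta$.
\end{proof}

\begin{thm}\label{relations}
Let $V$ be a finite-dimensional $U$-module. Equate $[V]$ with the
expression obtained from $\chi_q(V)$ by the substitution
$$
Y_{i,a}\longmapsto[\omega_i]\,
\frac{[R^+_{i,aq_i^{-1}}]}{[R^+_{i,aq_i}]},
$$
and clear denominators. The resulting identity holds in the
Grothendieck ring of $\cO^*$. With $L^+$ in place of $R^+$, it holds in
the Grothendieck ring of $\cO$.
\end{thm}

\begin{proof}
The series $\chi(R^+_{i,1})$ is supported on $Q^+$ and has constant
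term $1$, so it is invertible. By Proposition \ref{qchar} and
\eqref{Y},
$$
\chi_q([\omega_i])\,
\frac{\chi_q(R^+_{i,aq_i^{-1}})}{\chi_q(R^+_{i,aq_i})}=Y_{i,a}.
$$
Each side of the identity is the class of a direct sum of tensor
products of modules. By the last formula and the multiplicativity of
$\chi_q$, these two direct sums have the same $q$-character. By Lemma
\ref{groth} they have the same class. The argument for $L^+$ is the
same, with $-Q^+$ in place of $Q^+$.
\end{proof}

\section{Transfer-matrices and their spectra}\label{sectr}

Here we state the polynomiality theorem (B) and deduce from it, as in
\cite{FH}, the description (C) of the spectra.

\subsection{Twisted transfer-matrices}

Let $V$ be in $\cO^*$ and let $W$ be a finite-dimensional $U$-module,
with actions $\pi_V$ and $\pi_W$. The $L$-operator is
$$
\cL_{V,W}(z)=(\pi_V\tau_z\otimes\pi_W)(\cR)
\in(\End V\otimes\End W)[[z]] .
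$$
It is well defined because only finitely many $\gamma$ in
\eqref{shape} contribute on $W$. Let $u_j$ ($j\in I$) be
indeterminates, and put $u^\beta=\prod_ju_j^{\beta(\alpha_j^\vee)}$ and
$v_j=u^{\alpha_j}$.

\begin{defi}
The \emph{twisted transfer-matrix} of $V$, acting on $W$, is
$$
t_V(z,u)=\sum_{\beta\in P}u^\beta\,
(\Tr_{V_\beta}\otimes\id)\big(\cL_{V,W}(z)\big),
$$
where $\Tr_{V_\beta}$ is the trace of the diagonal block on $V_\beta$.
\end{defi}

This operator preserves each $W_\lambda$. Its coefficients in $z$ are
matrices over the ring of series $\sum c_\beta u^\beta$ supported on
finitely many sets $\mu+Q^+$. This ring is an integral domain, and we
let $\K$ be an algebraic closure of its field of fractions.

\begin{example}\label{onedim}
For $V=[\mu]$ only $\cR^\infty$ contributes. So $t_{[\mu]}(z,u)$ acts
on $W_\lambda$ by $u^\mu q^{-(\mu,\lambda)}$.
\end{example}

\begin{lem}\label{comm}
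The operator $t_V(z,u)$ depends only on $\chi_q(V)$. We have
$t_{V\oplus V'}=t_V+t_{V'}$ and $t_{V\otimes V'}=t_Vt_{V'}$. The
coefficients in $z$ of all the $t_V(z,u)$ commute with each other.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{groth}. Additivity is clear,
and multiplicativity follows from the first formula in \eqref{quasi}.
As $\chi_q(V\otimes V')=\chi_q(V'\otimes V)$, the operators $t_V(z,u)$
and $t_{V'}(z,u)$ commute. Replacing $V$ by its pullback by $\tau_a$,
we get $[t_V(az,u),t_{V'}(z,u)]=0$ for all $a\in\C^\times$. Each
coefficient in $z$ of this commutator is a polynomial in $a$, and the
vanishing of these polynomials is the last claim.
\end{proof}

Thus all the $t_V(z,u)$ are triangular in a common basis of
$\K\otimes W_\lambda$. Their eigenvalues are the diagonal entries,
which lie in $\K[[z]]$. By a \emph{joint eigenvalue} we mean the family
of entries at one position of the diagonal.

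\subsection{Baxter polynomiality}

From now on, $W=W_1\otimes\cdots\otimes W_N$ is a tensor product of
simple finite-dimensional $U$-modules. Let $w$ be the tensor product
of their highest weight vectors, $\omega$ the weight of $w$, and
$\prod Y_{j,b}^{n_{j,b}}$ the product of their highest monomials. Put
$$
T_i(z)=\exp\Big(\sum_{r>0}\frac{p_{i,r}}{r}z^r\Big),
$$
and let $f_i(z)\in1+z\C[[z]]$ be its eigenvalue on $w$. By Section
\ref{fd} and \eqref{coprod}, $H_{j,-r}$ acts on $w$ by
$\sum_bn_{j,b}(q_j^r-q_j^{-r})b^{-r}/r$ for $r>0$. Hence
\begin{equation}\label{fi}
f_i(z)=\prod_{j,b}\exp\Big(n_{j,b}\sum_{r>0}
\frac{\tilde C_{i,j}(q^r)}{r}(zb^{-1})^r\Big),
\end{equation}
where $\tilde C_{i,j}(q)=\tilde B_{i,j}(q)[d_j]_q$ are the entries of
the inverse quantum Cartan matrix. In particular, $f_i(z)$ is the
product of the corresponding series for $W_1,\dots,W_N$.

\begin{thm}\label{pol}
Let $i\in I$, $a\in\C^\times$, and let $\lambda$ be a weight of $W$. On
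$W_\lambda$, the operator
$$
f_i(az)^{-1}\,t_{R^+_{i,a}}(z,u)
$$
is a polynomial in $z$ of degree $\hgt_i(\omega-\lambda)$ with
coefficients in $\End(W_\lambda)[[v_j]]_{j\in I}$. Its leading
coefficient is invertible.
\end{thm}

The proof is given in Section \ref{secproof}.

\subsection{The conjecture of Frenkel and Reshetikhin}

\begin{thm}\label{spectra}
To each joint eigenvalue of the transfer-matrices on $W_\lambda$ there
correspond polynomials $Q_i(z,u)\in\K[z]$ of degree
$\hgt_i(\omega-\lambda)$, $i\in I$, with the following property. For
every finite-dimensional $U$-module $V$, the eigenvalue of $t_V(z,u)$
is obtained from $\chi_q(V)$ by the substitution
\begin{equation}\label{subst}
Y_{i,a}\longmapsto q_i^{\hgt_i(\omega-\lambda)}\,a_iu_i\,
\frac{f_i(azq_i^{-1})\,Q_i(azq_i^{-1},u)}{f_i(azq_i)\,Q_i(azq_i,u)}.
\end{equation}
Here $a_i=q^{-(\omega_i,\omega)}$ and the series $f_i(z)$ of
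\eqref{fi} depend only on $W$.
\end{thm}

\begin{proof}
By Theorem \ref{pol}, the eigenvalue of $t_{R^+_{i,1}}(z,u)$ is
$f_i(z)Q_i(z,u)$ for a polynomial $Q_i$. Its degree is exactly
$\hgt_i(\omega-\lambda)$, because an invertible triangular matrix has
non-zero diagonal entries. In particular $Q_i\neq0$. The eigenvalue of
$t_{R^+_{i,a}}(z,u)=t_{R^+_{i,1}}(az,u)$ is then $f_i(az)Q_i(az,u)$.
By Example \ref{onedim}, the eigenvalue of $t_{[\omega_i]}(z,u)$ is
$u_iq^{-(\omega_i,\lambda)}=q_i^{\hgt_i(\omega-\lambda)}a_iu_i$.

By Lemma \ref{comm}, the identity of Theorem \ref{relations} remains
true when each class is replaced by its transfer-matrix. It therefore
remains true when each class is replaced by its eigenvalue. Dividing
by the denominators, which are non-zero in $\K((z))$, we obtain
\eqref{subst}.
\end{proof}

\begin{example}
Let $\gb=sl_2$ and let $V$ be the two-dimensional module with
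$\chi_q(V)=Y_{1,q^{-1}}+Y_{1,q}^{-1}$. Then Theorem \ref{spectra} gives
Baxter's formula \eqref{TQ}, with
$D(z)=u_1q^{-(\omega_1,\lambda)}f_1(zq^{-2})/f_1(z)$ and
$A(z)=D(zq^2)^{-1}$.
\end{example}

\section{Proof of Theorem \ref{pol}}\label{secproof}

We first treat $T_i(z)$ on a simple module. We then use the filtration
to bound the entries of the $L$-operator, and finally we take the
trace. Since $t_{R^+_{i,a}}(z,u)=t_{R^+_{i,1}}(az,u)$, we may assume
that $a=1$. Throughout, $V=R^+_{i,1}$ carries the filtration of
Theorem \ref{filtration}.

\subsection{The series $T_i(z)$}

The following argument is known; see \cite{H,Z}.

\begin{lem}\label{Tpol}
Suppose that $W$ is simple. Then $f_i(z)^{-1}T_i(z)$ acts on
$W_\lambda$ as a polynomial of degree $\hgt_i(\omega-\lambda)$ with
invertible leading coefficient.
\end{lem}

\begin{proof}
From \eqref{px} and the identity $\exp(-\sum_{r>0}t^r/r)=1-t$ we get
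$$
T_i(z)\,x^-_{j,m}\,T_i(z)^{-1}=x^-_{j,m}-\delta_{i,j}\,z\,x^-_{j,m-1}.
$$
The space $W_\lambda$ is spanned by the vectors
$x^-_{j_1,m_1}\cdots x^-_{j_s,m_s}w$ with
$\alpha_{j_1}+\dots+\alpha_{j_s}=\omega-\lambda$ and
$m_1,\dots,m_s\in\Z$. The operator $f_i(z)^{-1}T_i(z)$ acts on such a
vector by replacing each factor $x^-_{i,m}$ by
$x^-_{i,m}-zx^-_{i,m-1}$. There are $n=\hgt_i(\omega-\lambda)$ such
factors, so the operator is a polynomial of degree at most $n$. Up to
the sign $(-1)^n$, its coefficient of $z^n$ replaces each $x^-_{i,m}$
by $x^-_{i,m-1}$. This coefficient is therefore surjective, and hence
invertible.
\end{proof}

\subsection{The entries of the $L$-operator}

For $n\geq0$ let
$$
\cA_n=\Big\{\sum_{m\geq0}X_mz^m\in(\End V)[[z]]\ \Big|\
X_mF^d\subset F^{d+m-n}\text{ for all }m,d\Big\}.
$$
This is a vector space containing the scalar polynomials of degree at
most $n$, and $\cA_n\cA_{n'}\subset\cA_{n+n'}$.

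Choose a basis of weight vectors in each $W_s$, and take the product
basis in $W$. We regard $\cL_{V,W}(z)$ as a matrix with entries in
$(\End V)[[z]]$, whose rows and columns are indexed by this basis.

\begin{prop}\label{entries}
The entries of $f_i(z)^{-1}\cL_{V,W}(z)$ in a column of weight
$\lambda$ belong to $\cA_{\hgt_i(\omega-\lambda)}$.
\end{prop}

\begin{proof}
Substituting $H_{j,r}=\Hb_{j,r}-\delta_{i,j}/r$ in \eqref{fact}, we get
\begin{equation}\label{Lfact}
f_i(z)^{-1}\cL_{V,W}(z)=
\cL^+\;\overline{\cL}{}^{\,0}\;
\big(1\otimes f_i(z)^{-1}T_i(z)\big)\;\cL^-\;\cL^\infty .
\end{equation}
Here $\cL^\pm$ and $\cL^\infty$ are the images of $\cR^\pm$ and
$\cR^\infty$, and
$$
\overline{\cL}{}^{\,0}=
\exp\Big(-\sum_{j\in I,\,r>0}z^r\,
\pi_V(\Hb_{j,r})\otimes\pi_W(p_{j,r})\Big).
$$

Suppose first that $W$ is simple, and read \eqref{Lfact} from right to
left.
\begin{itemize}
\item The matrix $\cL^\infty$ is diagonal. Its entries act by constants
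on the weight spaces of $V$, so they lie in $\cA_0$.
\item An entry of $\cL^-$ in a column of weight $\lambda$ and a row of
weight $\mu$ vanishes unless $\mu-\lambda\in Q^+$. In that case it lies
in $\cA_{\hgt_i(\mu-\lambda)}$, by \eqref{shape} and Theorem
\ref{filtration}\,(4).
\item The operator $f_i(z)^{-1}T_i(z)$ preserves $W_\mu$. Its entries
there lie in $\cA_{\hgt_i(\omega-\mu)}$, by Lemma \ref{Tpol}.
\item The entries of $\overline{\cL}{}^{\,0}$ and $\cL^+$ lie in
$\cA_0$, by \eqref{shape} and Theorem \ref{filtration}\,(2),(3).
\end{itemize}
Since $\hgt_i(\mu-\lambda)+\hgt_i(\omega-\mu)=\hgt_i(\omega-\lambda)$,
this proves the claim for simple $W$.

In general, the second formula in \eqref{quasi} gives
$\cL_{V,W}(z)=\cL_{V,W_N}(z)\cdots\cL_{V,W_1}(z)$. So each entry for
$W$ is a product of $N$ entries, one for each $W_s$. The series
$f_i(z)$ is multiplicative over the tensor factors, and
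$\hgt_i(\omega-\lambda)$ is additive. The claim follows.
\end{proof}

\subsection{End of the proof}

Put $n=\hgt_i(\omega-\lambda)$. Let $\sum_mX_mz^m$ be an entry of
$f_i(z)^{-1}\cL_{V,W}(z)$ whose row and column both have weight
$\lambda$. The $L$-operator preserves the total weight, so each $X_m$
preserves each $V_\beta$. If $m>n$, then $X_mF^d\subset F^{d+1}$ for
all $d$, by Proposition \ref{entries}. By Theorem
\ref{filtration}\,(1), $X_m$ is then nilpotent on $V_\beta$, and so
$\Tr_{V_\beta}(X_m)=0$. The weights of $V$ lie in $Q^+$. Hence
$f_i(z)^{-1}t_V(z,u)$ acts on $W_\lambda$ as a polynomial in $z$ of
degree at most $n$, with coefficients in
$\End(W_\lambda)[[v_j]]_{j\in I}$.

It remains to show that the coefficient of $z^n$ is invertible. It is
a power series in the $v_j$, so it suffices to consider its constant
term, which is the contribution of the line $V_0$. In \eqref{Lfact},
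the factors $\cL^\infty$, $\cL^-$ and $\overline{\cL}{}^{\,0}$ act as
the identity on $V_0\otimes W$, and $\cL^+-1$ strictly raises the
weight in $V$. Therefore
\begin{equation}\label{limit}
t_V(z,u)\big|_{v_j=0,\ j\in I}=T_i(z).
\end{equation}
By \eqref{coprod} and induction on $N$, the operator $T_i(z)$ is block
triangular with respect to
$$
W_\lambda=\bigoplus_{\lambda_1+\dots+\lambda_N=\lambda}
(W_1)_{\lambda_1}\otimes\cdots\otimes(W_N)_{\lambda_N},
$$
with diagonal blocks $T_i(z)\otimes\cdots\otimes T_i(z)$. So the
coefficient of $z^n$ in $f_i(z)^{-1}T_i(z)$ is block triangular, and
its diagonal blocks are tensor products of the leading coefficients of
Lemma \ref{Tpol}. These are invertible, which proves Theorem
\ref{pol}. \qed

\begin{rem}
By \eqref{limit} and Theorem \ref{pol}, Lemma \ref{Tpol} holds for every
tensor product $W$ of simple modules. This is the polynomiality of
Drinfeld's Cartan elements \cite[Theorem 5.17]{FH}.
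\end{rem}

\end{document}
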